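\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large Infinitely Many Gaps in the Symmetric Crosscap Spectrum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The {\it symmetric crosscap number} of a finite group is the least genus of a closed nonorientable surface on which it acts faithfully. A positive integer is a {\it gap} if it is not the symmetric crosscap number of any group. It has been conjectured that $3$ is the only gap.

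We disprove this conjecture by showing that the number of gaps up to $x$ is $\gg x/(\log x)^4$. Moreover, for each gap $g$ that we find, the largest finite group acting on the nonorientable surface of genus $g$ has order exactly $4g$.
\end{abstract}

\section{Introduction}

A closed nonorientable surface of {\it genus} $g\ge1$ is a sphere with $g$ crosscaps. It is denoted by $\NN_g$ and has Euler characteristic $2-g$. Every finite group $G$ acts faithfully on some $\NN_g$, and the least such $g$ is the {\it symmetric crosscap number} $\tilde\sigma(G)$, see \cite{May}. The corresponding invariants for orientable surfaces are the symmetric genus and, if the orientation must be preserved, the strong symmetric genus.

A basic question about each of these invariants is which values it takes. May and Zimmerman \cite{MZ} showed that the strong symmetric genus takes every value. Conder and Tucker \cite{CT} showed that the symmetric genus takes every value not congruent to $8$ or $14$ modulo $18$.

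\begin{defi}
A positive integer $g$ is a {\it gap} if no finite group $G$ has $\tilde\sigma(G)=g$.
\end{defi}

May \cite{May} proved that $3$ is a gap. Later constructions confined the gaps to nine classes modulo $144$ and led to the conjecture that $3$ is the only one, see Etayo and Mart\'{\i}nez \cite{EM}. Bacelo, Etayo and Mart\'{\i}nez \cite{BEM} found further restrictions, which show that a second gap would be at least $699$; see also \cite{Bac}. As far as we know, the existence of a second gap has remained open. Our main theorem settles this.

\begin{theorem}\label{main}
There are infinitely many gaps. More precisely, there is a constant $c>0$ such that for all large $x$ at least $cx/(\log x)^4$ integers $g\le x$ are gaps.
\end{theorem}

Our starting point is the method of Du, Tian and Li \cite{DTL} for regular $p$-maps. They compare Sylow subgroups with a cyclic or dihedral point stabilizer, apply the Gorenstein--Walter theorem, and use a cyclic self-centralizing Fitting subgroup to force a Sylow subgroup to be normal. We apply this method to arbitrary actions on a surface, with the Euler characteristic in place of the number of vertices. For regular maps, the Euler characteristic was used to restrict Sylow subgroups in \cite{BNS,CST,CGS}. Here the normal Sylow subgroups allow us to move the branching of an action and so to lower its genus. The genera for which this succeeds are described next. We fix
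$$\Lambda=2\cdot100!,\qquad M_0=((4\Lambda)!)^2 .$$

\begin{defi}\label{good}
A triple $(s,a,b)$ of positive integers is {\it exceptional} if $b\le a\le s$, $ab\equiv3\pmod4$, $s$ is powerful, and either $b=1$ or $s$ is a power of $2$. The integers
$$s(2ab-a-b)j-ab\qquad(j\ge1)$$
arising from these triples are also called {\it exceptional}. A pair $(p,q)$ of distinct primes is {\it good} if the following hold, where $n=pq$.
\begin{enumerate}
\item[(G1)] $p\equiv q\equiv-1\pmod{M_0}$.
\item[(G2)] Suppose that $G$ acts faithfully on $\NN_{n+2}$ and $|G|\ge n/3$. Let $\ell\in\{p,q\}$, and let $r$ be an odd prime with $r\mid\ell-1$ or $r\equiv0,\pm1\pmod\ell$. Then $\ell r\nmid|G|$.
\item[(G3)] $n$ is not exceptional.
\end{enumerate}
\end{defi}

\begin{theorem}\label{main1}
Let $(p,q)$ be a good pair and $g=pq+2$. Then
\begin{enumerate}
\item[\rm(1)] $g$ is a gap;
\item[\rm(2)] the largest order of a finite group acting faithfully on $\NN_g$ is $4g$.
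\end{enumerate}
\end{theorem}

Theorem~\ref{main} follows from Theorem~\ref{main1} and a count of good pairs (Lemma~\ref{count}).

\begin{rem}
Conder, Maclachlan, Todorovic Vasiljevic and Wilson \cite{CMTW} gave lower bounds for the largest order of a group acting on $\NN_g$. They proved them sharp for infinitely many $g$ in every class modulo $12$ except the class of $3$, where the bound is $4g$. Theorem~\ref{main1}(2) settles that class. We have not tried to optimize $M_0$, and we do not determine the least gap greater than $3$.
\end{rem}

Section 2 recalls the description of actions by orbifolds and the results that we quote. Section 3 produces the normal Sylow subgroups, and Section 4 excludes groups with a quotient $\PSL(2,r)$ or $\PGL(2,r)$. Section 5 shows how branching can be moved. This is applied in Sections 6 and 7 to dihedral and cyclic Sylow $2$-subgroups, respectively. The proofs are completed in Section 8.

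All actions are faithful, and dihedral groups include the four-group. We also use the following notation.

\medskip
$O(G)$: the largest normal subgroup of $G$ of odd order;

$F(G)$: the Fitting subgroup of $G$;

$I(G)$: the subgroup generated by all involutions of $G$;

$A_\ell$: the Sylow $\ell$-subgroup of a cyclic group $A$;

powerful integer: one that is divisible by the square of each of its prime divisors;

$f(m)=1-1/m$, so that $f(mm')\le f(m)+f(m')$.

\section{Preliminary Results}

\subsection{Actions on nonorientable surfaces}

The facts in this subsection are standard, see for example \cite{BEGG,May}. Let $G$ act on a closed surface $S$ and let $X=S/G$. Point stabilizers are cyclic or dihedral, and the boundary of $X$ is the image of the axes of reflections. A {\it singular point} of $X$ of {\it period} $m\ge2$ is either a {\it cone point}, which is interior and has stabilizer $\Z_m$, or a {\it corner}, which is on the boundary and has dihedral stabilizer of order $2m$. We say that the cone point {\it costs} $f(m)$ and the corner {\it costs} $f(m)/2$. Let $1-h$ be the Euler characteristic of the surface underlying $X$. The Riemann--Hurwitz formula reads
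\begin{equation}\label{RH}
-\chi(S)=|G|\mu,\qquad \mu=h-1+(\text{sum of all costs}).
\end{equation}
If $\mu>0$, then $\mu\ge1/84$. If $S$ is nonorientable, then $h\ge0$, with equality only when $X$ is a disc or a projective plane. An action on $\NN_g$ is {\it minimal} if $g=\tilde\sigma(G)$, that is, if no action of $G$ on a closed nonorientable surface has smaller $\mu$. Cyclic and dihedral groups act on $\NN_1$.

Conversely, let $T$ be a compact surface with finitely many marked points. Let $\Gamma_T$ be its orbifold group when the boundary consists of mirrors and all marked points have infinite period. An epimorphism $\varphi:\Gamma_T\to G$ that kills no reflection defines an action of $G$ on a closed surface with quotient $T$, and every action arises in this way. The period of a marked point is the order of the image of its rotation, and may be $1$. The surface is nonorientable if and only if the orientation character of $\Gamma_T$ does not factor through $\varphi$. In that case we call $\varphi$ and the action {\it nonorientable}. We need two kinds of $T$.

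(i) $T$ is a disc with $i$ interior and $j$ boundary marked points. If $j\ge1$, then $\Gamma_T$ is the free product of the groups generated by rotations $x_1,\dots,x_i$ and by the reflections $c_1,\dots,c_j$ in the $j$ boundary arcs. The corner rotations are $c_1c_2,\dots,c_{j-1}c_j$ and $c_jc_1^x$, where $x=x_1\cdots x_i$. If $j=0$, there is one generating reflection, and it commutes with $x$.

(ii) $T$ is a projective plane with $i$ marked points. Then $\Gamma_T=\la x_1,\dots,x_i,d\mid x_1\cdots x_id^2=1\ra$, where $d$ is the only generator that reverses the orientation.

Taking $i=2$ in (ii), with $x_1\mapsto x$ and $d\mapsto y$, gives the first part of the next lemma. The second part is read off from the standard presentation of $\Gamma_T$.

\begin{lem}\label{basic}
{\rm(1)} If $G=\la x,y\ra$ and $x$ lies in no subgroup of index $2$, then $G$ has a nonorientable action with $\mu<f(|x|)$.

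{\rm(2)} If $X$ has boundary, then $G/I(G)$ is generated by $h$ elements together with one element for each cone point of period at least $3$.
\end{lem}

\subsection{Some Known Results}

\begin{prop}[\cite{GW}]\label{GW}
If the Sylow $2$-subgroups of $G$ are dihedral, then $G/O(G)$ is a $2$-group, or $A_7$, or a group between $\PSL(2,r)$ and $\mathrm{P\Gamma L}(2,r)$ for an odd prime power $r$.
\end{prop}

\begin{prop}[\cite{Hup}]\label{fit}
If $G$ is solvable, then $C_G(F(G))\le F(G)$. A group with all Sylow subgroups cyclic is solvable. If the Sylow $2$-subgroups of $G$ are cyclic, then $G/O(G)$ is a $2$-group.
\end{prop}

\begin{prop}[\cite{Gur,Luc}]\label{gen}
If every Sylow subgroup of $G$ is generated by $d$ elements, then $G$ is generated by $d+1$ elements.
\end{prop}

\begin{prop}[\cite{BC,May}]\label{N3}
A finite group acting on $\NN_3$ acts faithfully on $H_1(\NN_3,\Z)/\text{torsion}\cong\Z^2$. Hence it is a subgroup of a dihedral group of order $8$ or $12$.
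\end{prop}

For $4\mid D$, call a class $c$ modulo $D$ {\it admissible} if $(c,D)=1$ and $(c-1,D)=2$. The number of such classes is $\Phi(D)=\frac D4\prod_{2<r\mid D}(1-2/r)$, where $r$ runs over primes. Let $\PP$ be the set of primes $p\in(x,2x]$ such that $p\equiv3\pmod4$ and $p-1$ has no odd prime divisor below $x^\delta$.

\begin{prop}\label{sieve}
There is an absolute constant $\delta>0$ such that, for all large $x$ and all $D\le(\log x)^{51}$ with $4\mid D$, each admissible class modulo $D$ contains between $Z/(2\Phi(D))$ and $2Z/\Phi(D)$ elements of $\PP$, where
$$Z=\frac{x}{2\log x}\prod_{2<r<x^\delta}\Bigl(1-\frac1{r-1}\Bigr)\asymp\frac{x}{(\log x)^2}.$$
The other classes contain no element of $\PP$.
\end{prop}

This is a standard consequence of the fundamental lemma of the sieve and the Bombieri--Vinogradov theorem \cite[Chapters 6 and 17]{IK}. One sifts the numbers $p-1$, with $p$ in the given class, by the odd primes $r<x^\delta$ not dividing $D$. The local density is $1/(r-1)$, and the remainders up to level $x^{1/3}$ are negligible. The count is therefore $(1+O(e^{-1/(3\delta)})+o(1))Z/\Phi(D)$, with an absolute implied constant.

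\section{Normality of Sylow Subgroups}

Throughout Sections 3--7, $(p,q)$ is a good pair, $n=pq$, and $G$ acts on $S=\NN_{n+2}$ with quotient $X$. Thus $n=|G|\mu$ and $n\equiv1\pmod4$. We write $O=O(G)$ and $I=I(G)$, and let $P$ be a Sylow $2$-subgroup.

\begin{lem}\label{sylow}
If the prime $\ell$ does not divide $n$, then a Sylow $\ell$-subgroup of $G$ fixes a point. If the action is minimal, then $\mu<3$.
\end{lem}
\begin{proof}
Count the cells of an equivariant triangulation. Since $\chi(S)=-pq$, an $\ell$-subgroup has a fixed point if $\ell\nmid n$, and an orbit of length at most $\ell$ if $\ell\mid n$. So every Sylow subgroup is generated by two elements, and $G$ is generated by three, by Proposition~\ref{gen}. In (ii) take $i=4$, send $x_1,x_2,x_3$ to these generators and send $d$ to $1$. This action is nonorientable and has $\mu<3$.
\end{proof}

We assume from here on that $\mu\le3$, so that (G2) applies. Then all Sylow subgroups of odd order are cyclic, and $P$ is cyclic or dihedral. Such groups go back to \cite{Suz}. We obtain what we need by the Fitting subgroup argument of \cite[Section 4]{DTL}.

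\begin{lem}\label{structure}
Let $G$ be any finite group whose Sylow subgroups of odd order are cyclic and whose Sylow $2$-subgroup $P$ is cyclic or dihedral. Then one of the following holds.
\begin{enumerate}
\item[\rm(1)] $G=A\rtimes H$ with $H=B\times P$, where $A$ and $B$ are cyclic of coprime odd orders and $[A,H]=A$.
\item[\rm(2)] $G/O\cong\PSL(2,r)$ or $\PGL(2,r)$ for an odd prime $r$. There is $L\lhd G$ with $L\cap O=1$, where $L\cong\PSL(2,r)$ if $r\ge5$ and $L\cong\Z_2^2$ if $r=3$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $F=F(O)$ is cyclic, so $G'$ centralizes it. Also $C_O(F)=F$ by Proposition~\ref{fit}.

{\it Case 1: $G/O$ is a $2$-group.} Since $[G,O]\le C_O(F)=F$, the group $G/F$ is nilpotent. So the last term $A$ of the lower central series lies in $F$, and $[A,G]=A$. Let $\ell$ divide $|A|$ and let $R$ be a Sylow $\ell$-subgroup. By the Frattini argument $G=AN_G(R)$, so $[A_\ell,N_G(R)]=A_\ell$. As $R$ is cyclic, this forces $[R,N_G(R)]=R$, and so $R\le A$. Thus $A$ is a Hall subgroup, and a complement $H$ is nilpotent. This gives (1).

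{\it Case 2: $G/O$ is not a $2$-group.} Propositions~\ref{GW} and \ref{fit} give the stated form of $G/O$, because Sylow subgroups of odd order are cyclic. If $r\ge5$, let $L$ be the last term of the derived series. Then $L\cap O\le C_O(F)=F$ is central in $L$. The Schur multiplier of $\PSL(2,r)$ has order $2$, so $L\cap O=1$. If $r=3$, then $C_G(F)/F$ embeds in $G/O$ and contains its normal four-group. The preimage of this four-group is $F\times L$ with $L\cong\Z_2^2$, and $L\lhd G$.
\end{proof}

\begin{lem}\label{normal}
If $\ell\in\{p,q\}$ divides $|G|$, then the Sylow $\ell$-subgroup has order $\ell$ and is normal. Every element of $G$ centralizes or inverts it.
\end{lem}
\begin{proof}
By (G2), a Sylow $\ell$-subgroup $R$ has order $\ell$. Since $\ell-1$ has an odd prime divisor, (G2) also shows that $\ell\nmid r(r^2-1)$ in Lemma~\ref{structure}(2). Hence $R\le O$. No prime divisor of $|G|$ is $1$ modulo $\ell$, so $R\le C_O(F(O))=F(O)$, and $R\lhd G$. Finally $(|G|,\ell-1)\le2$, by (G2) and because $\ell\equiv3\pmod4$.
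\end{proof}

Let $U$ be the product of those Sylow $p$- and $q$-subgroups of $G$ that act freely on $S$. It is a cyclic normal subgroup. Call a period {\it large} if it exceeds $100$. A cone point of large period costs more than $0.99$, and such a corner costs more than $0.495$. The next lemma adapts an idea of Accola \cite{Acc}: a stabilizer of bounded index contains a large cyclic normal subgroup.

\begin{lem}\label{onelarge}
Suppose that at most one singular point has large period. Then $G$ has a cyclic normal subgroup $W$ of odd order such that $G/W$ is cyclic or dihedral. If $U=1$, we may take $S/W=\NN_3$ and $|W|=(n+w)/(1+w)$, where $w$ is the length of an orbit of $G/W$ on $\NN_3$.
\end{lem}
\begin{proof}
Let $u=|U|$. The group $\overline G=G/U$ acts on $\overline S=S/U$ with the same quotient $X$, and $\chi(\overline S)=-n/u$. If $u=n$, take $W=U$ and use Proposition~\ref{N3}. So let $u<n$. By (G1), $n/u\equiv\varepsilon\pmod{M_0}$, where $\varepsilon=1$ if $u=1$ and $\varepsilon=-1$ otherwise.

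Every Sylow subgroup of $\overline G$ fixes a point. Singular points exist, since otherwise $|\overline G|\le2$ and $n/u\le6$. Let $D$ be the stabilizer of a point of greatest period and let $w=|\overline G:D|$. The stabilizers in all other orbits have order dividing $\Lambda$. Hence $w\mid\Lambda$, and $\lambda=\Lambda(\mu+1/|D|)$ is an integer with $1\le\lambda\le4\Lambda$. By (\ref{RH}),
\begin{equation}\label{one}
w\lambda|D|=\Lambda(n/u+w).
\end{equation}
If $\varepsilon+w=0$, then $\overline G=D$ and we take $W=U$.

Otherwise $n/u+w=(\varepsilon+w)j$ with $j\equiv1\pmod{(4\Lambda)!}$. All prime divisors of $j$ exceed $4\Lambda$, so $j$ divides $|D|$ by (\ref{one}). Let $J$ be the unique subgroup of order $j$ in $D$. It is cyclic and acts trivially on the $w$ cosets of $D$, so $J\lhd\overline G$. Passing to $\overline G/J$ divides the greatest period by $j$ and changes no other period. Therefore
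$$-\chi(\overline S/J)=\frac{n/u+w}{j}-w=\varepsilon .$$
If $u=1$, take $W=J$ and use Proposition~\ref{N3}. If $u$ is prime, the preimage of $J$ in $G$ has the form $U\times J_1$ by Lemma~\ref{normal}. Then $S/J_1$ is an unbranched covering of degree $u>2$ of the projective plane $\overline S/J$, which is impossible.
\end{proof}

\section{Groups with a Quotient $\PSL(2,r)$ or $\PGL(2,r)$}

In this section we exclude the groups in Lemma~\ref{structure}(2). An involution is called {\it inner} if it lies in $L$, and {\it outer} otherwise. The inner involutions are exactly those whose image lies in $\PSL(2,r)$. Note that $L\le G'$.

\begin{lem}\label{upper}
A group as in Lemma~\ref{structure}(2) has a nonorientable action with $\mu<1$. If $G/I$ is cyclic, it has one with $\mu<1/2$.
\end{lem}
\begin{proof}
The group $G$ is the fibre product of $G/O$ and $G/L$ over $G/LO$, which is $1$, $\Z_2$, $\Z_3$ or $S_3$. A subgroup mapping onto both factors contains $L$ and so equals $G$. (For $r=3$ compare $2$-parts, and for $r\ge5$ compare composition factors.)

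Take $v\in G/O$ of order $r$ and an involution $t\in G/O$ which moves the fixed point of $v$ on the projective line. In the $\PGL$ case take $t\notin\PSL(2,r)$. Then $\la v,v^t\ra=\PSL(2,r)$ and $\la t,v\ra=G/O$. Write $G/L=\la a\ra\rtimes\la c\ra$ as in Lemma~\ref{structure}(1). After conjugating $(t,v)$ and inverting $v$ if necessary, the pairs below lie in $G$.

In the $\PSL$ case, let $x=(t,a)$ and $y=(v,c)$. Here $I=L$, so $x$ is an involution if $G/I$ is cyclic. In the $\PGL$ case, let $x=(t,c)$ and $y=(v,a)$. If $G/I$ is cyclic, then the involution $\tau\in\la c\ra$ inverts $a$, and we take instead $x=(t,\tau)$ and $y=(v,ac^2)$. In each case $G=\la x,y\ra$ and $x$ lies in no subgroup of index $2$. Now apply Lemma~\ref{basic}(1).
\end{proof}

\begin{lem}\label{linear}
If the action on $S$ is minimal, or if $\mu<1/4$, then $G$ is as in Lemma~\ref{structure}(1).
\end{lem}
\begin{proof}
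Suppose not. By Lemma~\ref{onelarge}, two singular points have large period. Since $P$ is noncyclic and fixes a point, $X$ has a corner.

\medskip
{\it Step 1: The shape of $X$.} Suppose that $G/I$ is not cyclic. By Lemma~\ref{basic}(2), $h$ plus the number of cone points of period at least $3$ is at least $2$. According as two, one or none of the two large periods belong to cone points, $\mu$ is at least
$$-1+1.98+\tfrac14,\qquad -1+0.99+\tfrac23+0.495,\qquad -1+\tfrac43+0.99 .$$
Each of these exceeds $1$, contrary to the hypothesis and Lemma~\ref{upper}. So $G/I$ is cyclic and $\mu<1/2$. Now (\ref{RH}) shows that $X$ is a disc with either

(a) one cone point and one corner, both of large period; or

(b) two corners of large period, and other singular points of total cost less than $0.51$.

\medskip
{\it Step 2: $r\ge7$.} Call a corner {\it mixed} if one of its two reflections is inner and the other is outer. In the $\PGL$ case, the corner fixed by $P$ has period divisible by $4$. It is mixed, because $P\cap L$ is a noncyclic subgroup of index $2$ in $P$. Going round the boundary, we meet a second mixed corner.

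If one reflection at a corner is inner, then the stabilizer meets $O$ trivially and the period is at most $r+1$. Suppose that $r\le5$. In the $\PSL$ case no corner has large period. In the $\PGL$ case the two mixed corners have periods that are not large, and cost at least $3/8+1/4>0.51$ together. Both contradict Step 1.

\medskip
{\it Step 3: The contradiction.} The order of an element of $G/O$ divides $r$, $r-1$ or $r+1$. Each of these three numbers has an odd prime divisor or is divisible by $8$. By Lemmas~\ref{sylow} and \ref{normal}, there are therefore three distinct singular points whose rotations have images in $G/O$ of orders greater than $2$ dividing $r$, $r-1$ and $r+1$, respectively. By Step 1, $X$ is a triangle without cone points, and $\mu>\frac12-\frac16-\frac1{100}>\frac14$. In particular the action is minimal.

Let $t_1,t_2,t_3$ be the three generating reflections, where $t_1t_2$ has order $r$ modulo $O$. Choose a coordinate $\xi$ on the projective line so that $t_1t_2$ fixes $\infty$ and $t_1$ induces $\xi\mapsto-\xi$. If $t_3$ is inner, let $t_3'\in L$ induce $\xi\mapsto-1/\xi$. Suppose that $t_3$ is outer. As $t_1$ and $t_2$ are of the same kind and a mixed corner exists, they are both inner. So $G=\PGL(2,r)$, and we let $t_3'$ be $\xi\mapsto-c/\xi$ with $c$ a nonsquare.

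In both cases $t_3'$ is an involution in $t_3L$ that commutes with $t_1$. The group $\la t_1,t_2,t_3'\ra$ contains $L$, since $t_3'$ moves $\infty$, and so it equals $G$. One of its three generators is inner, so they define a nonorientable action with a triangle as quotient. One period is $2$, so this action has $\mu<1/4$. This contradicts minimality.
\end{proof}

\section{Lifting of Actions}

From now on $G=A\rtimes H$ is as in Lemma~\ref{structure}(1). For each prime $\ell$ dividing $|A|$, the action of $H$ on $A_\ell$ is determined by a nontrivial character $\theta_\ell:H\to\F_\ell^*$.

Let $\psi:\Gamma_T\to H$ be a nonorientable epimorphism and let $\theta$ be a nontrivial character of $H$, regarded also as a character of $\Gamma_T$. A marked point is {\it $\theta$-available} if it is interior and $\theta$ is trivial on its rotation, or if it is on the boundary and $\theta=-1$ on both adjacent reflections. Put
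$$e(\theta)=h-1+i(\theta)+\tfrac12j(\theta).$$
Here $i(\theta)$ counts the interior marked points on whose rotation $\theta$ is nontrivial, and $j(\theta)$ counts the boundary marked points at which $\theta$ changes sign. A {\it lift} of $\psi$ is an epimorphism $\Gamma_T\to G$ inducing $\psi$. Every lift is nonorientable, since $|A|$ is odd.

\begin{lem}\label{lift}
{\rm(1)} We have $e(\theta_\ell)\ge0$. In any lift, $\ell$ divides only periods of $\theta_\ell$-available points. If $e(\theta_\ell)=0$, then $|A_\ell|$ divides one of these periods.

{\rm(2)} For each $\ell$ choose one $\theta_\ell$-available point; if $e(\theta_\ell)>0$, one may choose none. Then there is a lift whose periods are obtained from those of $\psi$ by multiplying by $|A_\ell|$ at the point chosen for $\ell$.
\end{lem}
\begin{proof}
Let $Y$ be the surface defined by $\psi$, and let $Y^\circ$ be $Y$ without the points above the marked points. Then $\ker\psi=\pi_1(Y^\circ)$. As $\ell\nmid|H|$, the homomorphisms $\Gamma_T\to A_\ell\rtimes H$ inducing $\psi$ correspond, up to conjugacy by $A_\ell$, to the elements of
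$$H^1(\Gamma_T,A_\ell)=H^1(Y^\circ,A_\ell)^H={\rm Hom}_H(H_1(Y^\circ),A_\ell).$$
Epimorphisms correspond to surjective maps. Since $Y$ is nonorientable, $H^2(Y,A_\ell)=0$. Taking $H$-invariants in the cohomology sequence of $(Y,Y^\circ)$ gives an exact sequence
$$0\to H^1(Y,A_\ell)^H\to H^1(Y^\circ,A_\ell)^H\to\bigoplus_zA_\ell\to0 .$$
Here $z$ runs over the marked points on whose stabilizer $\theta_\ell$ agrees with the local orientation character, that is, over the $\theta_\ell$-available points. The $z$-component is the value on a small loop around a point above $z$. Its order is the $\ell$-part of the period of $z$.

The first term is a free $\Z/|A_\ell|\Z$-module whose rank is the multiplicity of $\theta_\ell$ in $H_1(Y,\F_\ell)$. Now $\theta_\ell$ occurs in neither $H_0(Y,\F_\ell)$ nor $H_2(Y,\F_\ell)$. So this multiplicity is minus the alternating count of the cells of $T$ whose stabilizers lie in $\ker\theta_\ell$, which gives $e(\theta_\ell)$. Both parts follow, because different primes $\ell$ can be treated independently.
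\end{proof}

We apply this to the given action, with $T=X$ marked at its singular points.

\begin{lem}\label{move}
Suppose that the action is minimal.
\begin{enumerate}
\item[\rm(1)] If $e(\theta_\ell)>0$, then $A_\ell\le U$ and $\theta_\ell$ has order $2$.
\item[\rm(2)] If $e(\theta_\ell)=0$, then $\ell$ divides the period of exactly one point. This point is the same for all primes $\ell$ with the same character of order $2$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lift} and minimality, $\ell$ divides no period in (1) and exactly one period in (2). In (1), $A_\ell$ acts freely, so $\ell\mid n$ and Lemma~\ref{normal} applies. In (2), suppose that two primes with the same character occur at different points, with stabilizers of orders $m_1\le m_2$. Move the factor $d=|A_\ell|$ from the first point to the second. This lowers $\mu$ by $(d-1)/m_1-f(d)/m_2>0$, a contradiction.
\end{proof}

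\section{Dihedral Sylow $2$-Subgroups}

In this section $P=\la t,t'\ra$ is dihedral of order $2s\ge4$, where $t$ and $t'$ are involutions. Put $z=(tt')^{s/2}$, $B=\la v\ra$ and $k=|B|$. Each involution of $H$ is conjugate to exactly one of $t,t',z$. This gives each boundary arc of $X$ one of three {\it colours}.

\begin{lem}\label{colour}
On some boundary component of $X$, each two colours meet at an odd number of corners.
\end{lem}
\begin{proof}
As $\chi(S)$ is odd, the number of orbits of odd length is odd. These orbits lie above the corners with colours $\{t,t'\}$ if $s\ge4$, and above all corners with two different colours if $s=2$. Along a boundary component the colours trace a closed walk on a triangle. Such a walk uses the three edges with the same parity.
\end{proof}

On this component choose one corner for each pair of colours, and call these three corners {\it principal}. Their periods are multiples of $s$, $2$ and $2$. A character that is nontrivial on $P$ changes sign at exactly two of them. Let $E$ be $h$ plus the cost of all other singular points. Then
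\begin{equation}\label{excess}
\mu\ge E-\frac1{2s},\qquad\text{and}\qquad E\ge\frac12\ \text{ if some }e(\theta)>0 .
\end{equation}
Indeed, $e(\theta)>0$ requires $h\ge1$, a cone point, or two further corners.

Each action constructed below has a disc as quotient, and we specify $\psi$ on the generators in (i). It is nonorientable for one of three reasons: a reflection maps into $H'$; a reflection has the same image as a power of a rotation; or the images of three reflections have product $1$.

\begin{lem}\label{central}
If the action is minimal, then $B$ centralizes $A$.
\end{lem}
\begin{proof}
Suppose that $\theta=\theta_\ell$ is nontrivial on $B$. Then $h+i(\theta)\ge1$, and $e(\theta)=0$ by Lemma~\ref{move}. So $\theta$ does not change sign and is trivial on $P$. Hence $G$ has the nonabelian quotient $A_\ell\rtimes B$ of odd order, and $G/I$ is not cyclic.

Take two arcs with images $z,t$, and two interior points. Send the first rotation to $1$, and the second to $t'v$ if $s\ge4$ and to $tv$ if $s=2$. The first point is available for all characters. By Lemma~\ref{lift} and minimality, $\mu<3/2$.

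If two singular points had large period, then, counting as in Step 1 of Lemma~\ref{linear} with three corners, $\mu$ would be at least one of
$$-1+1.98+\tfrac34,\qquad-1+0.99+\tfrac23+0.495+\tfrac12,\qquad-1+\tfrac43+0.99+\tfrac14 .$$
All of these exceed $3/2$. So Lemma~\ref{onelarge} applies, and $G/W$ is dihedral. Being generated by involutions, $G/W$ induces a $2$-group of automorphisms on the cyclic group $W$. So $W$ is central in $O$ and $O/W$ is cyclic. Thus $O=AB$ is abelian, a contradiction.
\end{proof}

Suppose now that $B$ centralizes $A$. Each $\theta_\ell$ is then one of the characters $\alpha,\beta,\gamma$ of $P$ whose values on $(t,t')$ are $(-1,1)$, $(1,-1)$, $(-1,-1)$. Let $a,b,c$ be the orders of the corresponding parts of $A$, so that $|G|=2skabc$. Lemma~\ref{lift} gives the following nonorientable actions.

\begin{enumerate}
\item[(C1)] Take one rotation with image $tv$ and two arcs with images $t,t'$. Then $e(\alpha)=1$. Placing $b$ at the cone point and $c$ at a corner gives
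$$\mu_1=1-\frac1{2kb}-\frac1{2s}-\frac1{2sc}.$$
\item[(C2)] Let $s\ge4$ and $b=1$. Take one rotation with image $t'v$ and two arcs with images $z,t$. Then $e(\gamma)=1$. Placing $a$ at the cone point gives $\mu_2<1/2$.
\item[(C3)] Let $s=2$ and $k=1$. Three arcs with images $t,t',z$ give the periods $2a,2b,2c$ and $\mu_3=(f(a)+f(b)+f(c)-1)/4$. Here
$$|G|\mu_3=2abc-ab-bc-ca\equiv3\pmod4.$$
\item[(C4)] Let $s\ge4$ and $k=1$. Five arcs with images $z,t,t,t',t'$ give the periods $2,a,s,b,2$, with any one of $a,s,b$ multiplied by $c$.
\end{enumerate}
The roles of $a$ and $b$ may be exchanged. If $s=2$, all three of $a,b,c$ may be permuted.

\begin{lem}\label{dihedral}
If $P$ is dihedral, then the action is not minimal.
\end{lem}
\begin{proof}
Suppose that it is minimal. Call $\theta\in\{\alpha,\beta,\gamma\}$ {\it free} if its part of $A$ is nontrivial and $e(\theta)>0$. If $e(\theta)=0$, the order of its part divides a single period, by Lemma~\ref{move}.

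\medskip
{\it Fact: At most one character is free.} Otherwise $|U|=n$, so $\mu=1/|G:U|\le1/(2s)$. By (\ref{excess}), this forces $s=2$, $\mu=1/4$ and $|G|=4n$. Then $k=1$ and one of $a,b,c$ is $1$. So $\mu_3<1/4$, a contradiction.

\medskip
Comparing (\ref{excess}) with (C1), we also have
\begin{equation}\label{E}
E<1-\frac1{2kb}.
\end{equation}
In particular $h=0$ and there is at most one cone point.

\medskip
{\it Case 1: $k>1$.} There is a cone point, and its period $m$ is a multiple of $k$. By (\ref{E}) and symmetry, $m<2k\min(a,b)$, and $m<2k\min(a,b,c)$ if $s=2$. The nonprincipal corners cost less than $1/3$ in total. So there is at most one, its period is $2$, and by Lemma~\ref{colour} the colour does not change there. Hence $e(\theta)>0$ exactly when $\theta$ is nontrivial at the cone point.

Let $s\ge4$. Then $\mu\ge\frac23-\frac18>\frac12$, so $a,b>1$ by (C2). No principal corner is available for $\alpha$ or $\beta$. By the Fact we may assume that $\beta$ is not free, so $b\mid m$. If $\alpha$ is free, then $m$ is even, and otherwise $a\mid m$. In both cases $m\ge2kb$, a contradiction.

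Let $s=2$. If one of $a,b,c$ is $1$, say $c$, then $\mu\le\mu_1<1/2$. This forces $m=3$ and exactly three corners, all of period $2$. Then $\mu=5/12$ and $5\mid n$, which is false. So $a,b,c>1$. By the Fact, the rotation at the cone point has trivial image in $P$, and no character is free. The bound on $m$ shows that at most one of $a,b,c$ divides $m$. The other two divide periods of distinct principal corners, and each raises the cost of its corner by at least $1/6$. So $\mu\ge\frac23-\frac14+\frac13=\frac34>\mu_1$, a contradiction.

\medskip
{\it Case 2: $k=1$ and $s=2$.} Since $n\equiv1\pmod4$, we have $\mu<\mu_3$. If $e(\theta)>0$ for two of the characters, then one of $a,b,c$ is $1$ by the Fact, and $\mu_3<1/4\le\mu$ by (\ref{excess}). So $e(\theta)=0$ for two of them. These two are trivial at any cone point and change sign only at principal corners. The same holds for their product, so $e(\theta)=0$ for all three.

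Thus each of $a,b,c$ that exceeds $1$ divides the period of an available point. A principal corner is available for only one character, and a factor $a$ raises its cost by $f(a)/4$. Another corner, of period $m$, is available for two characters and costs $f(m)/2$. A cone point of period $m$ costs $f(m)$. Adding up, we get $\mu\ge(f(a)+f(b)+f(c)-1)/4=\mu_3$, a contradiction.

\medskip
{\it Case 3: $k=1$ and $s\ge4$.} As $G$ is not dihedral, $ab>1$. By the Fact and symmetry, we may assume that $a>1$ and that $\beta$ is not free.

Suppose that $b>1$ and $b$ divides the period of a cone point. By (\ref{E}), that period equals $b$ and there is no other nonprincipal singular point. Then $e(\alpha)=0$, but $a$ divides the period of no $\alpha$-available point. This is impossible. So if $b>1$, then $b$ divides the period of a corner between two arcs of colour $t'$, which costs at least $f(b)/2$.

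Whether or not $b>1$, the remaining nonprincipal points cost less than $1/2$ in total, by (\ref{E}). So they consist of at most one corner, where the colour does not change. Hence $e(\alpha)=e(\gamma)=0$, this corner exists, it lies between two arcs of colour $t$, and $a$ divides its period.

By minimality, the periods are now exactly those in (C4), and $c$ multiplies the largest of $a,b,s$. If this is $a$, then $\mu=1-\frac1{2ac}-\frac1{2b}-\frac1{2s}>\mu_1$. Symmetrically, it is not $b$. So $a,b<s$ and
$$n=2sabc\Bigl(1-\frac1{2a}-\frac1{2b}-\frac1{2sc}\Bigr)=s(2ab-a-b)c-ab .$$
Since $n\equiv1\pmod4$, we have $ab\equiv3\pmod4$. Thus $n$ is exceptional, contrary to (G3).
\end{proof}

\section{Cyclic Sylow $2$-Subgroups}

In this section $P$ is cyclic, possibly trivial. Then $H$ is cyclic, say of order $K$. If $K$ is even, let $\tau$ be its involution. All reflections map to $\tau$, so corners have odd periods and $e(\theta)=h-1+i(\theta)$. If $A\ne1$ and $G/I$ is cyclic, then $K$ is even and $\tau$ inverts $A$. We use two constructions.

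\begin{enumerate}
\item[(C5)] Let $H=\la x,y\ra$. Take two interior marked points, on a disc if $K$ is even and on a projective plane if $K$ is odd. Send the rotations to $x,y$. Send the reflection to $\tau$, or $d$ to the square root of $(xy)^{-1}$. This $\psi$ is nonorientable, and $e(\theta)=1$ if $\theta$ is nontrivial on both $x$ and $y$. Taking $x=1$ gives an action of $G$ with periods $|A|$ and $K$.
\item[(C6)] Let $\tau$ invert $A$. Take a disc with one corner and one rotation, mapped to a generator of $H$. This gives a nonorientable action with $\mu_6=f(|A|)/2-1/K<1/2$.
\end{enumerate}

\begin{lem}\label{twocones}
If the action is minimal, then $h=0$ and $X$ has two cone points and no corner.
\end{lem}
\begin{proof}
As $G$ is neither cyclic nor dihedral, $A\ne1$ and $K>2$. So $G\ne I$. Also $0<\mu<1$ by (C5). Let $\nu$ be $h$ plus the number of cone points. If $\nu\le1$, then $X$ has corners, since $\mu>0$. So $\nu\ne0$ by Lemma~\ref{basic}(2).

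\medskip
{\it Case 1: $\nu=1$.} Here $G/I$ is cyclic, so $\tau$ inverts $A$. Every $e(\theta_\ell)$ is $0$, and no cone point is $\theta_\ell$-available. So the corners cost at least $f(|A|)/2$ in total. Comparison with (C6) gives $h=0$. The rotation at the cone point generates $H$, for otherwise it would generate a subgroup of index $2$ avoiding $\tau$, and $S$ would be orientable. Hence $\mu=\mu_6$ and
$$n+1=(K/2-1)(|A|-1).$$
If $K\equiv2\pmod4$, both factors are even. If $4\mid K$, then each $\theta_\ell$ is faithful on $P$, so $|A|\equiv1\pmod4$. In both cases $4\mid n+1$, which is false.

\medskip
{\it Case 2: $\nu\ge2$.} Suppose that $G/I$ is cyclic. Then $\mu<1/2$ by (C6), so $h=0$ and there are two cone points. A corner is possible only if both have period $2$, and then $G=I$. So the conclusion holds.

Suppose that $G/I$ is not cyclic. By $\mu<1$, Lemma~\ref{basic}(2) and (ii), the only alternatives to the conclusion are the following.

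(a) $h=1$, with one cone point of period $m$ and no corner. Apply (C5), with $x$ the image of its rotation and $y$ a generator of $H$. If $\theta_\ell(x)=1$, then $|A_\ell|$ already divides $m$, and we place it at $x$. The other primes need no point. The new action has $\mu\le1-1/m-1/K$, contrary to minimality.

(b) $h=0$, with three cone points of periods $2,3,m$, where $3\le m\le5$, and no corner. Then $\mu$ is $5/6$, $11/12$ or $29/30$. But none of $5,11,29$ divides $n$.

(c) $h=0$, with two cone points of period at least $3$ and one corner, of period $c$. Since $S$ is nonorientable, one of the two rotations has image of even order in $H$. For $\ell\mid c$ we have $\theta_\ell(\tau)=-1$ and $e(\theta_\ell)=0$. So the other cone point, of period $m$ say, is $\theta_\ell$-available. Moving $c$ to it changes $\mu$ by $f(c)/m-f(c)/2<0$, a contradiction.
\end{proof}

\begin{lem}\label{cyclic}
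If $P$ is cyclic, then the action is not minimal.
\end{lem}
\begin{proof}
Suppose that it is minimal. Let $m_1,m_2$ be the two periods and $x,y\in H$ the images of the rotations. Then $n=|G|-|G|/m_1-|G|/m_2$. As $n$ is odd, if $P\ne1$ then $|P|$ divides exactly one of $m_1,m_2$. Hence $\la x,y\ra$, which has index at most $2$, equals $H$. Moreover, no character of order $2$ is nontrivial on both $x$ and $y$. By Lemma~\ref{move}(1), every $\theta_\ell$ is trivial on $x$ or on $y$.

For each prime $r\mid K$, one of $\la x\ra,\la y\ra$ contains $H_r$. Deleting the $r$-part of the other generator preserves availability. So, by (C5) and minimality, the orders $K_1,K_2$ of $x,y$ are coprime. Thus
$$m_1=a_1K_1,\qquad m_2=a_2K_2,\qquad a_1a_2=|A|,\qquad K_1K_2=K .$$

For a prime $r\mid K_2$, let $a(r)$ be the product of the $|A_\ell|$ with $\ell\mid a_1$ and $\theta_\ell$ nontrivial on $H_r$. Multiply $x$ by a generator of $H_r$ and apply (C5). These primes $\ell$ now need no point, so $m_1$ is replaced by $m_1|H_r|/a(r)$ and $m_2$ is unchanged. Minimality gives $a(r)\le|H_r|$. If $a(r)>1$, then $a(r)>r$, because $\ell\equiv1\pmod r$; in that case $r^2\mid K_2$. Every prime divisor of $a_1$ occurs in some $a(r)$. Hence $a_1\le s_2$, where $s_i$ denotes the largest powerful divisor of $K_i$. In the same way $a_2\le s_1$.

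Put $a=|A|$ and $s=s_1s_2$. Then $a\le s$ and $a\le\min(m_1,m_2)$. Since $aK=m_1m_2$, we get $1/a+1/K\ge1/m_1+1/m_2$. So the action with periods $a,K$ in (C5) is also minimal, and
$$n=(a-1)K-a,\qquad s\mid K .$$
Finally $(a-1)(K-1)=n+1\equiv2\pmod4$, so $a\equiv3\pmod4$. Thus $n$ arises from the exceptional triple $(s,a,1)$, contrary to (G3).
\end{proof}

The following well-known example shows why $n$ is not simply taken to be a prime congruent to $1$ modulo $M_0$.

\begin{exam}
Let $\ell\equiv1\pmod3$ be prime and let $G=\Z_\ell\rtimes\Z_3$ be nonabelian. Construction (C5) with $x=y$ gives $\mu=1/3$. This is the least possible value for a noncyclic group of odd order, so $\tilde\sigma(G)=\ell+2$.
\end{exam}

\section{Good Pairs and the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{main1}]
(1) By Lemmas~\ref{sylow}, \ref{linear}, \ref{dihedral} and \ref{cyclic}, no action on $\NN_{n+2}$ is minimal.

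(2) Let $H=\Z_2^2$ act on $A=\Z_g$ through $\alpha$. Four arcs with images $t,t,t',z$ give, by Lemma~\ref{lift}, an action with periods $g,2,2,2$. So a group of order $4g$ acts on $\NN_g$, as in \cite{CMTW}. Conversely, suppose that $|G|>4g$. Then $\mu<1/4$, so $h=0$, and $G=A\rtimes H$ by Lemma~\ref{linear}.

Suppose that two singular points have large period. Then $X$ is a triangle without cone points, whose third period is $2$. So $P$ is dihedral, $B=1$, and all three corners are principal. If $s\ge4$, two of them have period $2$ by Lemma~\ref{lift}(1). Hence $s=2$ and the periods are those of (C3). This contradicts $n\equiv1\pmod4$. So Lemma~\ref{onelarge} applies.

Suppose that a prime $\ell$ divides $|U|$. As $h=0$, $\ell\nmid|B|$. So $\ell$ divides $|A|$, $e(\theta_\ell)>0$, and $\theta_\ell$ has order $2$. If $P$ is dihedral, (\ref{excess}) gives $\mu\ge1/4$. If $P$ is cyclic, there are two cone points of even period, and $\mu>0$ again gives $\mu\ge1/4$. Hence $U=1$.

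Now $|G|=|G/W|(n+w)/(1+w)$ with $|G/W|\le12$. This exceeds $4(n+2)$ only if $w=1$ and $|G/W|=12$. Then an element of order $6$ has a nonempty finite set of fixed points on $\NN_3$. But by Proposition~\ref{N3} its trace on $H_1(\NN_3,\mathbb Q)$ is $1$, so its Lefschetz number is $0$. This is a contradiction.
\end{proof}

It remains to count good pairs. For an exceptional triple, put $\Delta=2ab-a-b$. Then $\Delta\equiv2\pmod4$ and $\Delta\ge ab-1$. Also put
$$\kappa=2\gcd(s,a+1)\ \text{ if }b=1,\qquad \kappa=M_0\gcd(\Delta,ab+1)\ \text{ if }b>1 .$$

\begin{lem}\label{sum}
The sum of $\kappa/(s\Delta)^{0.9}$ over all exceptional triples converges.
\end{lem}
\begin{proof}
Fix $s$, and let $d(\cdot)$ be the divisor function. For $b=1$ we have $\sum_a\kappa/\Delta\ll d(s)\log s$. For $b>1$, the number $\gcd(\Delta,ab+1)$ divides both $a+b+2$ and $b^2+2b-1$, and $\Delta\ge ab\ge b(a+b+2)/3$. So for fixed $b$,
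$$\sum_a\frac\kappa\Delta\ll\frac{d(b^2+2b-1)\log s}{b}.$$
Hence $\sum_{a,b}\kappa/\Delta\ll s^{0.1}$. Since $s\Delta\le2s^3$, the terms with a given $s$ add up to $O(s^{-0.6})$. The sum of $s^{-0.6}$ over the powerful numbers converges.
\end{proof}

\begin{lem}\label{count}
For all large $x$, there are $\gg x^2/(\log x)^4$ good pairs with $x<p,q\le2x$.
\end{lem}
\begin{proof}
Let $M$ be the product of $M_0$ and the odd part of $y!$, where the constant $y$ is chosen in Step 1. Let $\PP_M$ be the set of $p\in\PP$ with $p\equiv-1\pmod M$, and let $Q=|\PP_M|$. By Proposition~\ref{sieve}, $Q\ge Z/(2\Phi(M))\gg x/(\log x)^2$. All pairs in $\PP_M^2$ satisfy (G1).

\medskip
{\it Step 1: Exceptional triples with $s\Delta\le(\log x)^{50}$.} Suppose that $p,q\in\PP_M$ and $pq\equiv-ab\pmod{s\Delta}$. Then $\gcd(s\Delta,M)$ divides $ab+1$. Call a triple {\it compatible} if this divisibility holds. For a compatible triple, $\gcd(s\Delta,M)\le\kappa$. A fixed triple is incompatible for all large $y$, because then
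$$\gcd(s\Delta,M)\ge4\Delta>ab+1 .$$

Fix $p$ and a compatible triple. Then $q$ is confined to one class modulo $D={\rm lcm}(M,s\Delta)$. By Proposition~\ref{sieve}, the number of such $q$ is at most
$$\frac{4Q\,\Phi(M)}{\Phi(D)}\le4Q\,\frac{\gcd(s\Delta,M)}{s\Delta}\prod_{2<r\mid s\Delta}\Bigl(1-\frac2r\Bigr)^{-1}\le\frac{CQ\kappa}{(s\Delta)^{0.9}},$$
where $C$ is an absolute constant. By Lemma~\ref{sum}, the sum of $C\kappa/(s\Delta)^{0.9}$ over all compatible triples tends to $0$ as $y\to\infty$. Fix $y$ so that this sum is at most $1/2$. This step then removes at most $Q^2/2$ pairs.

\medskip
{\it Step 2: The other exceptional triples.} Since $s\Delta j-ab\ge s\Delta j/2$, a triple gives at most $8x^2/(s\Delta)$ exceptional integers up to $4x^2$. By Lemma~\ref{sum}, the triples with $s\Delta>(\log x)^{50}$ give $O(x^2/(\log x)^5)$ integers in total. Each of them is the product of at most two ordered pairs of primes.

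\medskip
{\it Step 3: Condition {\rm(G2)}.} By symmetry it suffices to consider $\ell=p$. Fix $p$. A group violating (G2) has order at most $84pq\le336x^2$, and its order is divisible by $pr$. If $r\mid p-1$, then $r\ge x^\delta$ and there are $O(1)$ choices of $r$. If $r\equiv0,\pm1\pmod p$, then $x\le r\le336x$, and again there are $O(1)$ choices. So there are $O(x^{1-\delta})$ possible orders.

Since $\mu\le3$, both $h$ and the number of singular points are bounded, and every period divides $|G|$. By the divisor bound and (\ref{RH}), each order gives $O(x^{\delta/2})$ values of $pq$. So $O(x^{2-\delta/2})$ pairs violate (G2).

\medskip
Steps 2 and 3 and the condition $p\ne q$ remove only $o(Q^2)$ pairs. Hence at least $Q^2/3$ pairs are good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{count} and Theorem~\ref{main1}(1), there are $\gg x^2/(\log x)^4$ gaps not exceeding $4x^2+2$, for all large $x$.
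\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Acc} R.D.M. Accola, On the number of automorphisms of a closed Riemann surface, {\it Trans. Amer. Math. Soc.}, {\bf 131}(1968), 398--408.

\bibitem{Bac} A. Bacelo, Groups of symmetric crosscap number less than or equal to 17, {\it Ars Math. Contemp.}, {\bf 15}(2018).

\bibitem{BEM} A. Bacelo, J.J. Etayo and E. Mart\'{\i}nez, Filling gaps of the symmetric crosscap spectrum, {\it Moscow Math. J.}, {\bf 17}(2017), 357--369.

\bibitem{BC} J.S. Birman and D.R.J. Chillingworth, On the homeotopy group of a non-orientable surface, {\it Proc. Cambridge Philos. Soc.}, {\bf 71}(1972), 437--448.

\bibitem{BNS} A. Breda d'Azevedo, R. Nedela and J. \v Sir\'a\v n, Classification of regular maps of negative prime Euler characteristic, {\it Trans. Amer. Math. Soc.}, {\bf 357}(2005), 4175--4190.

\bibitem{BEGG} E. Bujalance, J.J. Etayo, J.M. Gamboa and G. Gromadzki, {\it Automorphism Groups of Compact Bordered Klein Surfaces}, Lecture Notes in Math. 1439, Springer, 1990.

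\bibitem{CGS} M. Conder, N. Gill and J. \v Sir\'a\v n, Non-orientable regular maps with negative prime-power Euler characteristic, arXiv:2507.03667.

\bibitem{CMTW} M. Conder, C. Maclachlan, S. Todorovic Vasiljevic and S. Wilson, Bounds for the number of automorphisms of a compact non-orientable surface, {\it J. London Math. Soc.}, {\bf 68}(2003), 65--82.

\bibitem{CST} M. Conder, J. \v Sir\'a\v n and T.W. Tucker, The genera, reflexibility and simplicity of regular maps, {\it J. Eur. Math. Soc.}, {\bf 12}(2010), 343--364.

\bibitem{CT} M. Conder and T.W. Tucker, The symmetric genus spectrum of finite groups, {\it Ars Math. Contemp.}, {\bf 4}(2011), 271--289.

\bibitem{DTL} S.F. Du, Y. Tian and X.G. Li, Orientably-regular $p$-maps and regular $p$-maps, arXiv preprint, January 2022.

\bibitem{EM} J.J. Etayo and E. Mart\'{\i}nez, The symmetric crosscap number of the groups of small-order, {\it J. Algebra Appl.}, {\bf 12}(2013).

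\bibitem{GW} D. Gorenstein and J.H. Walter, The characterization of finite groups with dihedral Sylow 2-subgroups I--III, {\it J. Algebra}, {\bf 2}(1965).

\bibitem{Gur} R.M. Guralnick, On the number of generators of a finite group, {\it Arch. Math.}, {\bf 53}(1989), 521--523.

\bibitem{Hup} B. Huppert, {\it Endliche Gruppen I}, Springer, 1967.

\bibitem{IK} H. Iwaniec and E. Kowalski, {\it Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{Luc} A. Lucchini, A bound on the number of generators of a finite group, {\it Arch. Math.}, {\bf 53}(1989), 313--317.

\bibitem{May} C.L. May, The symmetric crosscap number of a group, {\it Glasgow Math. J.}, {\bf 43}(2001), 399--410.

\bibitem{MZ} C.L. May and J. Zimmerman, There is a group of every strong symmetric genus, {\it Bull. London Math. Soc.}, {\bf 35}(2003), 433--439.

\bibitem{Suz} M. Suzuki, On finite groups with cyclic Sylow subgroups for all odd primes, {\it Amer. J. Math.}, {\bf 77}(1955), 657--691.

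\end{thebibliography}}
\end{document}
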